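\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathsf D}
\newcommand{\sm}{\setminus}

\title[Green Functions of Random Walks in the Orthant]{Exact Asymptotics of Green Functions and Martin Boundary of Random Walks in the Orthant}
\author{Claude}
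\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Green function of a partially homogeneous random walk in $\Z_+^d$ killed at the origin, for an arbitrary dimension $d$ and arbitrary bounded jumps. It is written as a finite sum, indexed by the increasing sequences of faces of the orthant, of convolutions of Green functions of homogeneous random walks.

For an open class of walks, defined by inclusions between convex sets attached to the faces, this gives the exact asymptotics of the Green function along {\em every} sequence going to infinity, singular and boundary directions included. The Martin compactification and all minimal harmonic functions are obtained. In almost every direction the polynomial factor is $\|k\|^{-(d-m)/2}$, where $m$ is the number of faces used by the optimal path.

Outside this class the same formula is proved in all directions that satisfy a regularity criterion. It yields the exact asymptotics, in interior directions, of the invariant distribution of any small perturbation of a generic stable Jackson network with any number of nodes.
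\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Martin boundary of a transient Markov chain is the set of limits of its normalized Green function. It describes all non-negative harmonic functions, see Dynkin~\cite{Dynkin} and Woess~\cite{Woess}. For homogeneous random walks with drift, Ney and Spitzer~\cite{NS} derived it from the exact asymptotics of the Green function, in every dimension. For random walks reflected at the boundary of an orthant, the corresponding theory goes back to Malyshev~\cite{Malyshev} and has remained essentially two-dimensional. We develop it here in arbitrary dimension.

\subsection*{Random Walks on $\Z_+^d$}
Let $(Z(n))$ be a Markov chain on $\Z_+^d$ whose jump distribution depends on a coordinate only while that coordinate is small. With $\tau_0=\inf\{n\geq1:Z(n)=0\}$, the Green function of the chain killed at $0$ is
\[
g(j,k)=\sum_{n\geq0}\P_j(Z(n)=k,\ n<\tau_0).
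\]
In the positive recurrent case the invariant distribution is $\pi(k)=\pi(0)g(0,k)$. In the transient case $g$ has the same Martin compactification as the Green function of $(Z(n))$, see~\cite[Section~3]{IR23}. Both questions thus reduce to the behavior of $g(j,k)$ for large $k$.

\subsection*{A Functional Equation}
For $d=2$, the generating function of $g(j,\cdot)$ satisfies an equation with two unknown functions of one variable, which are continued analytically along a curve. For $d\geq3$ there are unknown functions for each face of the orthant, and they depend on several variables. We replace the continuation by an identity of the form
\begin{equation}\label{eq:intro}
\sum_k g(j,k)e^{\alpha\cdot k}=\sum_F\frac{\widehat\rho_F(\alpha)}{\prod_{\La\in F}(1-\Phi_\La(\alpha))}.
\end{equation}
Here $F$ runs over the increasing sequences of faces, and $\Phi_\La$ is the jump generating function of a homogeneous random walk on the face $\La$. Each numerator is analytic in its own domain, so each term can be inverted at its own saddle point.

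\subsection*{Literature}
\begin{enumerate}
\item Dimension two. Nearest neighbor walks are treated in Malyshev~\cite{Malyshev} and Kurkova and Malyshev~\cite{KM}. Larger jumps or an environment are allowed in Borovkov and Mogulskii~\cite{BM}, Ignatiouk-Robert, Kurkova and Raschel~\cite{IKR} and Ozawa~\cite{Ozawa}. For Brownian motion see Franceschi, Kourkova and Petit~\cite{FKP}. Our starting point is the classification of Ignatiouk-Robert~\cite{IR23}. Our functions $\Phi_\La$ extend the probabilistic representation of $\phi_1(x,Y_1(x))$ used there. The passage to higher dimensions is raised as a problem in~\cite{IKR}.

\item Boundaries in higher dimension. Results are known for half-spaces, see Ignatiouk-Robert~\cite{IR10}, and for Cartesian products, see Molchanov~\cite{Molchanov} and Picardello and Woess~\cite{PW}. On the Poisson boundary, see Kurkova~\cite{Kurkova}.

\item Queueing networks. For logarithmic asymptotics see Dupuis and Ellis~\cite{DE} and Puhalskii~\cite{Puh}. McDonald~\cite{McD}, Foley and McDonald~\cite{FM} and Adan, Foley and McDonald~\cite{AFM} obtain exact asymptotics, mainly when one chosen node is overloaded, by twisting a Markov-additive process. We use the same change of measure on each face. Time reversal was applied to rare events of Jackson networks in~\cite{AHT}. Gamarnik~\cite{Gamarnik} proved that the decay rates of general constrained walks in $\Z_+^d$ are not computable, so some restriction on the walk or on the direction is to be expected.

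\item Two tools come from other fields. The expansion behind~\eqref{eq:intro} adapts the cluster expansion of the $N$-body resolvent due to Weinberg~\cite{Weinberg} and van Winter~\cite{vW}. In that analogy Lemma~\ref{lem:norms} corresponds to the HVZ theorem~\cite{Hunziker}, and our optimal paths to those of Carmona and Simon~\cite{CS}. Each term of~\eqref{eq:intro} has a transverse multiple point in the sense of Pemantle and Wilson~\cite{PemW}, who computed the asymptotics of such terms in non-degenerate directions.
\end{enumerate}

\subsection*{A Quick Presentation}
The main results are Theorem~\ref{th:main}, on the asymptotics of $g$ along all sequences, and Theorem~\ref{th:martin}, on the Martin boundary. To our knowledge they are the first results of this kind for an open set of walks in $\Z_+^d$ with $d\geq3$. Theorems~\ref{th:regular} and~\ref{th:jackson} concern walks outside this set.

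The proof has four steps. We establish~\eqref{eq:intro}. We identify the residues of its terms with products of harmonic functions. We prove a local limit theorem in which the coordinates of $k$ may grow at unrelated speeds. Finally, since the terms of~\eqref{eq:intro} have no definite sign, we rule out cancellations by a last exit argument.

\section{Overview of the Results}\label{sec:results}
\subsection*{General Notations}
Let $d\geq2$, $I=\{1,\dots,d\}$, and let $\e_1,\dots,\e_d$ be the unit vectors. For $\La\subset I$, $\R^\La$ and $\Z^\La$ are the sets of vectors of $\R^d$ and $\Z^d$ vanishing outside $\La$, and $x_\La$ is the projection of $x$ on $\R^\La$. We put
\[
E_\La=\{z\in\Z^d: z_i\geq0\text{ for } i\notin\La\}.
\]
An {\em interior direction} is a unit vector with positive coordinates. The letters $c$ and $C$ denote positive constants whose values may change.

\subsection{Definitions and Assumptions}
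The chain $(Z(n))$ has sub-stochastic transition probabilities $p(z,z')$ on $\Z_+^d$.

\medskip\noindent
{\bf Assumption (A1)} {\em There is an integer $L\geq1$ such that $p(z,z+w)$ depends only on $w$ and on $(\min(z_i,L))_{i\in I}$, and vanishes if $\max_i|w_i|>L$.}

\medskip\noindent
{\bf Assumption (A2)} {\em There is $N$ such that, whenever $z,z'\in\Z_+^d$ and $\|z-z'\|=1$, the chain can go from $z$ to $z'$ in at most $N$ steps.}

\medskip
For a fixed $L$ there are finitely many parameters. Perturbations of a walk are always understood in this finite-dimensional set.

\begin{defi}[Local Walks and their Traces]
For $\La\subset I$, the walk $(S^\La(n))$ on $E_\La$ jumps from $z$ as $(Z(n))$ does from the point obtained by replacing $z_i$ by $L$ for all $i\in\La$. Let $\tau_\La=\inf\{n\geq1:S^\La(n)\in\Z^\La\}$ and, for $w\in\Z^\La$ and $\alpha\in\R^d$,
\[
\nu_\La(w)=\P_0\bigl(\tau_\La<\infty,\ S^\La(\tau_\La)=w\bigr),\qquad
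\Phi_\La(\alpha)=\sum_{w}\nu_\La(w)e^{\alpha\cdot w}.
\]
We put $g^\La(z,z')=\sum_{n\geq0}\P_z(S^\La(n)=z',\,n<\tau_\La)$ and, if $\La\neq\emptyset$, $U_\La=\sum_{n\geq0}\nu_\La^{*n}$.
\end{defi}
Thus $S^\emptyset=Z$ and $g^\emptyset=g$. The convex function $\Phi_\La$ depends only on $\alpha_\La$, and $\Phi_I$ is the generating function of the interior jumps. In the notation of~\cite{IR23}, $\Phi_{\{1,2\}}$ and $\Phi_{\{1\}}$ are $P(x,y)$ and $\phi_1(x,Y_1(x))$ in logarithmic variables.

\medskip\noindent
{\bf Assumption (A3)} {\em There is $a\in\R^d$ with $\Phi_\La(a)<1$ for all $\La\neq\emptyset$.}

\medskip
Assumptions (A1)--(A3) are in force in Theorems~\ref{th:flag}--\ref{th:regular} and~\ref{th:martin}.

\begin{defi}[Flags and Admissible Points]
A {\em flag} with {\em top} $J$ is a family $F=\{\La_1,\dots,\La_m\}$ with $\emptyset=\La_0\subsetneq\La_1\subsetneq\dots\subsetneq\La_m=J$. We define
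\[
D_F=\{\alpha\in\R^J:\Phi_\La(\alpha)\leq1\text{ for all }\La\in F\},\qquad
\sigma_F(x)=\max_{\alpha\in D_F}\alpha\cdot x,
\]
and $T_F=U_{\La_1}*\dots*U_{\La_m}$. We write $D_\La$ and $\sigma_\La$ when $F=\{\La\}$. A point $\alpha\in D_F$ is {\em admissible} for $F$ if there is $b\in\R^d$ such that
\begin{equation}\label{eq:adm}
\Phi_\Ga(\alpha_\La+b_{I\sm\La})<1\quad\text{whenever }\La\in F\cup\{\emptyset\}\text{ and }\La\subsetneq\Ga\subset I.
\end{equation}
\end{defi}
By (A3) the point $a_J$ is always admissible, with $b=a$.

\medskip\noindent
{\bf Condition (B)} {\em For every flag $F$, every point of $D_F$ is admissible.}

\medskip
In particular (B) holds if there is one vector $b$ such that $D_\La+b_{I\sm\La}\subset\{\Phi_\Ga<1\}$ for all $\La\subsetneq\Ga$, with $D_\emptyset=\{0\}$. If $\sigma_\La(v)-b\cdot v$ is seen as the cost of a displacement $v$ in the face $\La$, this says that projecting a displacement on a smaller face lowers its cost. Condition (B) implies (A3), because $0\in D_I$.

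\begin{prop}\label{prop:examples}
Among the walks satisfying (A1) and (A2), Condition (B) defines an open set. It holds in the following cases.
\begin{enumerate}[label=\roman*)]
\item At each step the walk survives with probability $r\in(0,1]$ and a uniformly chosen coordinate $i$ moves according to a positive recurrent walk $p_i$ on $\Z_+$ with negative drift at infinity.
\item The walk is reversible, $L=1$, its non-zero jumps are exactly the $\pm\e_i$ allowed by the boundary, no coordinate of the interior drift vanishes, and each $\Phi_\La$ is finite in a neighborhood of $D_\La$.
\item The interior jump distribution is any probability on $\{-1,0,1\}^d$ which charges all $\pm\e_i$ and whose mean has negative coordinates, and the boundary distributions are suitably chosen probabilities.
\end{enumerate}
\end{prop}
By i) and openness, (B) covers all weakly coupled systems of $d$ stable queues. The last requirement in ii) is the hypothesis of Ney and Spitzer, imposed on each face. It is necessary for (B), by Lemma~\ref{lem:adm}.

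\subsection{Decomposition of the Green Function}
\begin{theorem}[Flag Decomposition]\label{th:flag}
Let $J\neq\emptyset$, $j\in\Z_+^d$ and $y\in\Z_+^{I\sm J}$. There are signed measures $\rho_F$ on $\Z^J$, indexed by the flags with top $J$, such that
\[
g(j,x+y)=\sum_F(\rho_F*T_F)(x),\qquad x\in\Z^J,
\]
where $g$ is extended by $0$ outside the orthant. The series $\widehat\rho_F(\alpha)=\sum_x\rho_F(x)e^{\alpha\cdot x}$ converges absolutely in a neighborhood of every admissible point of $D_F$.
\end{theorem}

\subsection{Asymptotics of the Green Function in All Directions}
Let $F$ be a flag with top $J$ and let $x\in\R^J$ have positive coordinates in $J$. Suppose that $\sigma_F(x)$ is attained at an admissible point. By Lemma~\ref{lem:adm} this point $\alpha=\alpha_F(x)$ is unique, and there are unique numbers $s_\La\geq0$ with
\begin{equation}\label{eq:kkt}
x=\sum_{\La\in F}s_\La\nabla\Phi_\La(\alpha),\qquad s_\La(1-\Phi_\La(\alpha))=0.
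\end{equation}
Let $\cN$ be the centered Gaussian density on $\R^J$ with covariance $\cC_F(x)=\sum_\La s_\La\nabla^2\Phi_\La(\alpha)$. The polynomial part of the asymptotics is the Gaussian integral
\begin{equation}\label{eq:Theta}
\Theta_F(x)=\int_{\R_+^F}e^{-\sum_\La t_\La(1-\Phi_\La(\alpha))}\,
\cN\Bigl(\sum_{\La\in F}t_\La\nabla\Phi_\La(\alpha)-x\Bigr)\,dt.
\end{equation}

\begin{defi}[Proper Pairs and their Coefficients]
For $\alpha\in\R^J$, the pair $(F,\alpha)$ is {\em saturated} if, for $1\leq l\leq m$,
\[
\Phi_{\La_l}(\alpha)=1\quad\text{and}\quad\Phi_\Ga(\alpha)<1\ \text{ for }\La_{l-1}\subsetneq\Ga\subsetneq\La_l.
\]
It is {\em proper} if moreover $\partial_i\Phi_{\La_l}(\alpha)>0$ for all $l$ and all $i\in\La_l\sm\La_{l-1}$. For $\La\subsetneq\Ga$ let
\begin{gather*}
f^\Ga_\alpha(z)=\E_z\bigl(e^{\alpha\cdot S^\Ga(\tau_\Ga)};\ \tau_\Ga<\infty\bigr),\\
\ka^{\La,\Ga}_\alpha(z)=\lim_{n\to\infty}\E_z\bigl(f^\Ga_\alpha(S^\La(n));\ n<\tau_\La\bigr).
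\end{gather*}
We write $\ka_{\Ga,\alpha}=\ka^{\emptyset,\Ga}_\alpha$ and, for $y\in\Z_+^{I\sm J}$,
\[
c_F(\alpha,y)=\prod_{l=2}^m\ka^{\La_{l-1},\La_l}_\alpha(0)\ \sum_{x\in\Z^J}g^J(0,x+y)e^{\alpha\cdot x}.
\]
\end{defi}
A function $h$ on $\Z_+^d$ is called {\em harmonic} if $h(j)=\E_j(h(Z(1));\tau_0>1)$ for all $j$.

\begin{prop}\label{prop:harm}
Let $(F,\alpha)$ be proper, and let $\alpha$ be admissible for all flags with top $J$ which contain $F$. Then the limits defining $\ka_{\La_1,\alpha}$ and $c_F(\alpha,y)$ exist, and $0<c_F(\alpha,y)<\infty$. The function $\ka=\ka_{\La_1,\alpha}$ is non-negative and harmonic, and $\ka(0)>0$.

For the $\ka$-transform of the killed chain started at $0$, almost surely the coordinates in $\La_1$ tend to infinity, the set $\Z^{\La_1}$ is visited infinitely often, and along these visits the direction of the chain converges to that of $\nabla\Phi_{\La_1}(\alpha)$.
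\end{prop}

Under (B), every sequence going to infinity in $\Z_+^d$ has a subsequence of the following form:
\begin{equation}\label{eq:seq}
\begin{gathered}
k_n=x_n+y,\quad x_n\in\Z_+^J,\quad y\in\Z_+^{I\sm J},\quad \min_{i\in J}x_{n,i}\to\infty,\\
\alpha_F(x_n)\to\alpha_F\ \text{ for every flag $F$ with top $J$.}
\end{gathered}
\end{equation}
The next theorem therefore describes all possible behaviors. We denote by $\La_1(F)$ the smallest member of $F$.

\begin{theorem}[Exact Asymptotics along All Sequences]\label{th:main}
Assume (B) and~\eqref{eq:seq}. The set $\mathcal P$ of flags $F$ with top $J$ such that $(F,\alpha_F)$ is proper is not empty, and for every $j\in\Z_+^d$,
\begin{equation}\label{eq:main}
g(j,k_n)=\sum_{F\in\mathcal P}\bigl(\ka_{\La_1(F),\alpha_F}(j)+o(1)\bigr)\,c_F(\alpha_F,y)\,\Theta_F(x_n)\,e^{-\sigma_F(x_n)}.
\end{equation}
\end{theorem}

Let $V=\min_F\sigma_F$, the minimum being taken over the flags with top $I$.

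\begin{theorem}[Generic Directions]\label{th:generic}
Assume (B). For almost every interior direction $u$ there is exactly one flag $F=\{\La_1,\dots,\La_m\}$ with top $I$ such that $\sigma_F(u)=V(u)$ and $(F,\alpha_F(u))$ is proper. With $\alpha=\alpha_F(u)$, as $\|k\|\to\infty$ and $k/\|k\|\to u$,
\[
g(j,k)=\bigl(\ka_{\La_1,\alpha}(j)+o(1)\bigr)\,
\frac{c_F(\alpha,0)}{\sqrt{\det\cC\,\det(\mathsf V^{\top}\cC^{-1}\mathsf V)}}\;
\frac{e^{-V(k)}}{(2\pi\|k\|)^{(d-m)/2}},
\]
where $\cC=\cC_F(u)$ and $\mathsf V$ is the $d\times m$ matrix with columns $\nabla\Phi_{\La_l}(\alpha)$.
\end{theorem}

\noindent{\bf Remarks on Asymptotic Expressions.}\\
The term $F$ corresponds to trajectories which follow the faces $\La_1,\dots,\La_m$ in turn. For $m=1$ its order is that of the theorem of Ney and Spitzer, and for $m=d$ the decay is purely geometric. When some $s_\La$ is small, the integral~\eqref{eq:Theta} interpolates between these regimes. When several flags compete, each contributes a term to~\eqref{eq:main}.

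\subsection{Regular Directions and Jackson Networks}
We now drop Condition (B). For an interior direction $u$ and a flag $F$ with top $I$, let $\sigma_F^*(u)$ be the supremum of $\alpha\cdot u$ over the admissible points of $D_F$. Let $\cF(u)$ be the set of flags for which $\sigma^*_F(u)$ is minimal.

\begin{defi}
The direction $u$ is {\em regular} if two conditions hold for every $F\in\cF(u)$. First, $\sigma^*_F(u)$ is attained at some admissible $\alpha$. Second, for each $i\in I$, the smallest $\La\in F$ with $i\in\La$ and $\Phi_\La(\alpha)=1$ satisfies $\partial_i\Phi_\La(\alpha)>0$.
\end{defi}

\begin{theorem}[Regular Directions]\label{th:regular}
Let $u$ be regular, $\|k_n\|\to\infty$ and $k_n/\|k_n\|\to u$. Then~\eqref{eq:main} holds with $x_n=k_n$, $y=0$, $\alpha_F=\alpha_F(u)$, and with $\mathcal P$ the non-empty set of $F\in\cF(u)$ such that $(F,\alpha_F)$ is proper.
\end{theorem}

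Consider a Jackson network with arrival rates $\lambda_i\geq0$, service rates $\mu_i>0$ and a routing matrix $R=(r_{il})$ with zero diagonal and spectral radius less than $1$. We normalize $\sum_i(\lambda_i+\mu_i)\leq1$ and read the rates as jump probabilities, the remaining mass being a holding probability. The network is {\em stable} if the solution of $\bar\lambda=\lambda+\bar\lambda R$ satisfies $0<\bar\lambda_i<\mu_i$ for all $i$. It is {\em non-degenerate} if $\mu$ avoids the finitely many hyperplanes described in~\eqref{eq:nondeg}.

\begin{theorem}[Perturbed Jackson Networks]\label{th:jackson}
Fix a stable non-degenerate Jackson network, an integer $L\geq1$ and a compact set $\mathcal K$ of interior directions. Every walk satisfying (A1) and close enough to this network satisfies (A2) and (A3), and all directions of $\mathcal K$ are regular for it. If the walk is stochastic, it is positive recurrent, and~\eqref{eq:main} with $j=0$ gives the exact asymptotics of $\pi(k)/\pi(0)$ in these directions.
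\end{theorem}
The perturbation may change the jumps on every face and in the interior. No product form is assumed for it.

\subsubsection*{Missing Asymptotics}
We do not treat all walks. When (B) fails, we make no claim about directions which are not regular. There the optimal path may run along a face which does not attract it, or return to a boundary it has left. For $d=2$, these situations produce the branch points and double poles of~\cite{IR23}, where unbounded positive jumps are also allowed. Those results are not contained in ours.

\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:martin} deduces the Martin boundary from the statements above.
\item Section~\ref{sec:prelim} contains estimates for the local walks.
\item Sections~\ref{sec:flag} and~\ref{sec:harm} prove Theorem~\ref{th:flag} and Proposition~\ref{prop:harm}.
\item Sections~\ref{sec:llt} and~\ref{sec:lower} give the local limit theorem and the lower bound.
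\item Section~\ref{sec:proofs} proves Theorems~\ref{th:main}--\ref{th:regular}, and Section~\ref{sec:jackson} proves Theorem~\ref{th:jackson}.
\item Proposition~\ref{prop:examples} is proved in the appendix.
\end{itemize}

\section{Application to the Martin Boundary}\label{sec:martin}
Let $K(j,k)=g(j,k)/g(0,k)$. Let $\mathcal M$ be the set of pairs $\xi=(\La,\alpha)$, with $\La\neq\emptyset$ and $\alpha\in\R^\La$, such that
\[
\Phi_\La(\alpha)=1,\qquad \Phi_\Ga(\alpha)<1\ \text{ for }\emptyset\neq\Ga\subsetneq\La,\qquad
\partial_i\Phi_\La(\alpha)>0\ \text{ for } i\in\La.
\]
Under (B) we put $h_\xi=\ka_{\La,\alpha}/\ka_{\La,\alpha}(0)$. In the setting of Theorem~\ref{th:main}, each $F\in\mathcal P$ defines a point $\xi_F\in\mathcal M$, made of $\La_1(F)$ and the projection of $\alpha_F$ on $\R^{\La_1(F)}$.

\begin{theorem}[Martin Boundary]\label{th:martin}
Assume (B).
\begin{enumerate}[label=\roman*)]
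\item For a sequence satisfying~\eqref{eq:seq}, let $(w_F(n))_{F\in\mathcal P}$ be the probability vector proportional to $c_F(\alpha_F,y)\Theta_F(x_n)e^{-\sigma_F(x_n)}$. Then
\[
K(j,k_n)=\sum_{F\in\mathcal P}w_F(n)\,h_{\xi_F}(j)+o(1).
\]
The sequence converges in the Martin compactification if and only if the measures $\sum_Fw_F(n)\delta_{\xi_F}$ converge.
\item The functions $h_\xi$, $\xi\in\mathcal M$, are distinct, and they are exactly the minimal harmonic functions equal to $1$ at $0$.
\item For almost every interior direction $u$, the kernel $K(\cdot,k)$ converges to a minimal harmonic function as $\|k\|\to\infty$ and $k/\|k\|\to u$.
\end{enumerate}
\end{theorem}
\begin{proof}
The formula in i) is the quotient of two instances of~\eqref{eq:main}.

Every state is reached from $0$ by the killed chain, so the Poisson--Martin theorem applies~\cite{Dynkin}. It says that the normalized minimal harmonic functions are limits of Martin kernels, and that a non-negative harmonic function with $h(0)=1$ is a mixture of them for a unique probability measure. By the formula in i), a normalized minimal function is a finite convex combination of functions $h_\xi$. Hence it is one of them.

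By Proposition~\ref{prop:harm}, the trajectory of the $h_\xi$-transform almost surely determines $\La$ and the direction of $\nabla\Phi_\La(\alpha)$. By strict convexity it determines $\xi$. So the $h_\xi$ are distinct, and there is an event of probability $1$ for the $h_\xi$-transform and $0$ for all the others. The law of the $h$-transform is an affine function of $h$. The measure representing $h_\xi$ must therefore be the unit mass at $h_\xi$, so $h_\xi$ is minimal.

This proves ii). The end of i) follows from the uniqueness of the representation, and iii) follows from Theorem~\ref{th:generic}.
\end{proof}

\section{Preliminary results}\label{sec:prelim}
Kernels are extended by $0$ to $\Z^d\times\Z^d$. A measure $\nu$ on $\Z^\La$ is identified with the kernel $(z,z+w)\mapsto\nu(w)$. Let $\ell^1_\theta$ be the space of signed measures $\rho$ with $\sum_z|\rho(z)|e^{\theta\cdot z}<\infty$. A kernel $K$ acts on it with norm
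\[
\|K\|_\theta=\sup_z\sum_{z'}|K(z,z')|e^{\theta\cdot(z'-z)}.
\]
Let $K\geq0$ have a finite norm. Then $\|\sum_nK^n\|_\theta<\infty$ if and only if $\|K^n\|_\theta<1$ for some $n$. Indeed, in the first case $\psi=\sum_nK^ne^{\theta\cdot}$ satisfies $e^{\theta\cdot}\leq\psi\leq Ce^{\theta\cdot}$, so $K\psi=\psi-e^{\theta\cdot}\leq(1-1/C)\psi$. The converse is clear.

Let $P^\La$ be the transition kernel of $S^\La$ and put
\begin{gather*}
Q^\La(z,z')=P^\La(z,z')\one_{\{z'\notin\Z^\La\}},\\
G^\La=\sum_{n\geq0}(P^\La)^n,\qquad \Pi^\La=g^\La(P^\La-Q^\La).
\end{gather*}
Then $g^\La=\sum_n(Q^\La)^n$, and $\Pi^\La(z,\cdot)$ is the distribution of $S^\La(\tau_\La)$ started from $z$. Splitting a path at its first and last returns to $\Z^\La$ gives, for $\La\neq\emptyset$,
\begin{equation}\label{eq:GHU}
G^\La=g^\La+\Pi^\La g^\La U_\La.
\end{equation}

The local walks inherit (A2). They are thus irreducible, and the support of $\nu_\La$ generates $\Z^\La$ as a semigroup. The function $\Phi_\La$ is a sum of non-negative terms which are continuous in $(\alpha,p)$, and finitely many of these terms already make it tend to infinity with $\|\alpha_\La\|$. It follows that $D_F$ is compact and that
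\begin{equation}\label{eq:usc}
\begin{gathered}
\text{if $p_n\to p$ and $\alpha_n\in D_F(p_n)$, then $(\alpha_n)$ is bounded}\\
\text{and its limit points belong to $D_F(p)$.}
\end{gathered}
\end{equation}
For $\La\neq\emptyset$ let $O_\La=\{\theta\in\R^d:\Phi_\Ga(\theta)<1\text{ for all }\Ga\supset\La\}$. The next lemma uses only (A1) and (A2).

\begin{lemma}\label{lem:norms}\leavevmode
\begin{enumerate}[label=\roman*)]
\item For $\La\neq\emptyset$, $\theta\in O_\La$ if and only if $\|(P^\La)^n\|_\theta<1$ for some $n$.
\item Let $\La\subset I$. If $\Phi_\La(\theta)<\infty$ and $\Phi_\Ga(\theta)<1$ for all $\Ga\supsetneq\La$, then $\|(Q^\La)^n\|_\theta<1$ for some $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Ga\supset\La$. Starting points with large coordinates in $\Ga$ show that $\|(P^\Ga)^n\|_\theta\leq\|(P^\La)^n\|_\theta$. If the latter is less than $1$, then
\[
\sum_{r\geq0}\Phi_\Ga(\theta)^r=\sum_{w\in\Z^\Ga}G^\Ga(0,w)e^{\theta\cdot w}<\infty.
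\]
Hence $\theta\in O_\La$. We prove ii) and the other half of i) by downward induction on $\La$. For $\La=I$, ii) holds because $Q^I=0$.

Let $\La\neq I$ and let $\theta$ be as in ii). By induction there is $n$ with $\|(P^{\La\cup\{i\}})^n\|_\theta\leq1/2$ for all $i\notin\La$. Define a matrix on $\Z_+^{I\sm\La}$ by
\[
K(y,y')=\sum_{w\in\Z^\La}Q^\La(y,y'+w)e^{\theta\cdot(y'+w-y)}.
\]
For $y,y'\neq0$, fix a path from $0$ to $y+\Z^\La$ and a path from $y'$ to $\Z^\La$, both avoiding $\Z^\La$ at intermediate times. Concatenation gives
\begin{equation}\label{eq:concat}
c(y,y')\sum_{r\geq0}K^r(y,y')\leq\Phi_\La(\theta),\qquad c(y,y')>0.
\end{equation}
Since $K(0,\cdot)$ has finite support and $K(\cdot,0)=0$, all entries of $\sum_rK^r$ are finite.

The rows of $M=K^n$ have bounded sums, and these sums are at most $1/2$ outside the finite set $Y=\{y:\max_iy_i\leq(n+1)L\}$. In $\sum_rM^r\one(y)$, the paths avoiding $Y$ contribute at most $2$. Split the other paths at their first and last visits to $Y$. The three parts have bounded total weights. So $\sum_rM^r\one$ is bounded, which proves ii).

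If in addition $\La\neq\emptyset$ and $\Phi_\La(\theta)<1$, then $\|U_\La\|_\theta<\infty$. By~\eqref{eq:GHU}, $\|G^\La\|_\theta<\infty$. This completes the proof of i).
\end{proof}

For fixed $n$, the norms in the lemma are continuous in $(\theta,p)$. Hence the condition $\theta\in O_\La$ is open in $(\theta,p)$. In the situation of ii), the series defining $g^\La$, $\Pi^\La$ and $\Phi_\La$ converge geometrically in norm, uniformly near $(\theta,p)$. In particular $\Phi_\La$ is analytic near $\theta$, and it depends continuously on $p$ together with its derivatives.

We call $\alpha\in D_F$ {\em strict} if $\Phi_\La(\alpha)<1$ for all $\La\in F$.

\begin{lemma}\label{lem:adm}
Let $\alpha$ be admissible for a flag $F$ with top $J=\La_m$.
\begin{enumerate}[label=\roman*)]
\item For $\La\in F$, $\Phi_\La$ is analytic near $\alpha$ and its Hessian is positive definite on $\R^\La$. The points of $D_F$ near $\alpha$ are admissible, also after a small perturbation of $p$. The point $\alpha$ is a limit of strict admissible points.
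\item If $\Phi_{\La_l}(\alpha)=1$, then $\nabla\Phi_{\La_l}(\alpha)$ has a non-zero coordinate in $\La_l\sm\La_{l-1}$.
\item Let $x\in\R^J$ have a non-zero coordinate in $\La_m\sm\La_{m-1}$, and let $\alpha$ maximize $\alpha\cdot x$ among the admissible points. Then~\eqref{eq:kkt} has a unique solution, $s_J>0$, and $\alpha$ is the unique maximizer on $D_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For i), apply Lemma~\ref{lem:norms} and the remarks following it to $\theta=\alpha_\La+b_{I\sm\La}$. The points $(1-\eps)\alpha+\eps a_J$ are strict. Assertion ii) follows from convexity and the inequality $\Phi_{\La_l}(\alpha_{\La_{l-1}}+b_{I\sm\La_{l-1}})<1$.

In iii), $\alpha$ is a local maximizer on $D_F$, and the gradients of the active constraints are linearly independent by ii). This gives~\eqref{eq:kkt}. Only $\nabla\Phi_J$ has coordinates in $\La_m\sm\La_{m-1}$, so $s_J>0$. For $\beta\in D_F$ with $\beta\neq\alpha$, strict convexity of $\Phi_J$ gives
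$x\cdot(\beta-\alpha)<\sum_\La s_\La(\Phi_\La(\beta)-\Phi_\La(\alpha))\leq0$.
\end{proof}

\subsection*{Twisted Local Walks}
Let $\alpha$ be admissible for $\{\Ga\}$, with vector $b$, and let $\Phi_\Ga(\alpha)=1$. The function $f=f^\Ga_\alpha$ is positive, and the bound on $\Pi^\Ga$ gives
\begin{equation}\label{eq:fbound}
f(z)\leq C\exp\bigl((\alpha_\Ga+b_{I\sm\Ga})\cdot z\bigr).
\end{equation}
It equals $e^{\alpha\cdot z}$ on $\Z^\Ga$, hence $P^\Ga f=f$. The $f$-transform of $S^\Ga$ is called the {\em twisted walk}. By the definition of $f$ it reaches $\Z^\Ga$ almost surely from every point. Its excursions from $\Z^\Ga$ are i.i.d.\ up to translation, and their displacements have distribution $\nu_\Ga(w)e^{\alpha\cdot w}$ and mean $\nabla\Phi_\Ga(\alpha)$. Their durations have exponential tails, by Lemma~\ref{lem:norms}~ii) and~\eqref{eq:fbound}. Since the jumps are bounded, the law of large numbers gives, almost surely,
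\begin{equation}\label{eq:lln}
\text{the $n$-th excursion stays within distance $o(n)$ of $n\nabla\Phi_\Ga(\alpha)$.}
\end{equation}

\section{The Flag Decomposition}\label{sec:flag}
\subsection{The main idea of the proof}
We write the difference of two local kernels as a sum of terms. Each term is invariant in some coordinates and supported near the boundary in the others. Iterating the resolvent identity then frees the coordinates in successive groups. A coordinate is bounded at the moment when it is freed, so its exponential weight can be changed from $b_i$ to $\alpha_i$ at no cost.

\subsection{Expansion of the resolvent}
For $\La\subset\Ga$ define, on the rows $z\in E_\La$,
\[
W_{\La,\Ga}=\sum_{\La\subset\Delta\subset\Ga}(-1)^{|\Delta\sm\La|}P^\Delta,\qquad
\widetilde W_{\La,\Ga}=W_{\La,\Ga}-(P^\La-Q^\La).
\]
These kernels commute with the translations of $\Z^\La$. If $z_i>L$ for some $i\in\Ga\sm\La$, the terms $\Delta$ and $\Delta\cup\{i\}$ cancel, and $\Z^\La$ cannot be reached in one step. Therefore
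\begin{equation}\label{eq:supp}
\text{the row $z$ of $W_{\La,\Ga}$ or $\widetilde W_{\La,\Ga}$ is zero unless $0\leq z_i\leq L$ for all $i\in\Ga\sm\La$.}
\end{equation}
By M\"obius inversion $\sum_{\La\subset\Ga\subset J}W_{\Ga,J}=P^\La$ on $E_\La$. Since $W_{J,J}=P^J$, for $\La\subsetneq J$ we have on $E_\La$
\begin{equation}\label{eq:mobius}
Q^\La-P^J=\widetilde W_{\La,J}+\sum_{\La\subsetneq\Ga\subsetneq J}W_{\Ga,J}.
\end{equation}

\begin{lemma}\label{lem:expansion}
For $\La\subsetneq J$, on the rows $z\in E_\La$,
\begin{equation}\label{eq:expansion}
g^\La=\sum_{\La\subsetneq\La_1\subsetneq\dots\subsetneq\La_m=J}
(\Id+g^\La\widetilde W_{\La,\La_1})\,G^{\La_1}W_{\La_1,\La_2}G^{\La_2}\cdots W_{\La_{m-1},\La_m}G^{\La_m}.
\end{equation}
Let $F=\{\La_1,\dots,\La_m\}$. Suppose that $\alpha$ is strict for $F$ and admissible, with vector $b$, for $F\cup\{\La\}$ (for $F$ if $\La=\emptyset$). Then the rows of the term indexed by $F$ belong to $\ell^1_\theta$ for $\theta=\alpha+b_{I\sm J}$.
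\end{lemma}
\begin{proof}
By (A3) and Lemma~\ref{lem:norms}, all kernels involved have a finite norm $\|\cdot\|_a$. We have $g^\La(\Id-P^J)=\Id+g^\La(Q^\La-P^J)$. Multiplying by $G^J$ and using~\eqref{eq:mobius},
\[
g^\La=(\Id+g^\La\widetilde W_{\La,J})G^J+\sum_{\La\subsetneq\Ga\subsetneq J}g^\La W_{\Ga,J}G^J.
\]
In the term indexed by $\Ga$, replace $g^\La$ by its expansion with top $\Ga$. This proves~\eqref{eq:expansion} by induction on $J$.

Put $\theta^0=\alpha_\La+b_{I\sm\La}$ and $\theta^l=\alpha_{\La_l}+b_{I\sm\La_l}$. By Lemma~\ref{lem:norms}, $g^\La$ is bounded on $\ell^1_{\theta^0}$ and $G^{\La_l}$ is bounded on $\ell^1_{\theta^l}$. The vectors $\theta^{l-1}$ and $\theta^l$ differ only in the coordinates which are bounded in~\eqref{eq:supp}. So the $l$-th kernel $W$ or $\widetilde W$ maps $\ell^1_{\theta^{l-1}}$ into $\ell^1_{\theta^l}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:flag}}
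By~\eqref{eq:GHU}, $G^\La=H^\La U_\La$ with
\begin{equation}\label{eq:H}
H^\La=g^\La(\Id-\nu_\La)+\Pi^\La g^\La.
\end{equation}
Take $\La=\emptyset$ in~\eqref{eq:expansion}. The convolution by $U_{\La_l}$ commutes with all factors on its right. The term indexed by $F$, evaluated at $(j,x+y)$, is thus $(\rho_F*T_F)(x)$ with
\begin{equation}\label{eq:rho}
\rho_F(x)=\bigl[(\Id+g\widetilde W_{\emptyset,\La_1})H^{\La_1}W_{\La_1,\La_2}\cdots W_{\La_{m-1},\La_m}H^{\La_m}\bigr](j,x+y).
\end{equation}
If $\alpha$ is admissible, Lemma~\ref{lem:norms}~ii) shows that $\|H^{\La_l}\|_\theta<\infty$ for all $\theta$ near $\theta^l$. The last paragraph of the previous proof then gives $\rho_F\in\ell^1_\beta$ for all $\beta$ near $\alpha$. \qed

\section{Harmonic Functions and Residues}\label{sec:harm}
\begin{lemma}\label{lem:kappa}
Let $\La\subsetneq\Ga$ and $\alpha\in\R^\Ga$ satisfy $\Phi_\Ga(\alpha)=1$ and $\Phi_\Delta(\alpha)<1$ for $\La\subsetneq\Delta\subsetneq\Ga$. Suppose that $\alpha$ is admissible for all flags with top $\Ga$ whose members contain $\La$. Put $f=f^\Ga_\alpha$. Then the limit $\ka=\ka^{\La,\Ga}_\alpha$ exists, $Q^\La\ka=\ka$, and
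\begin{equation}\label{eq:kappa1}
\ka=f+g^\La(Q^\La-P^\Ga)f.
\end{equation}
If $\partial_i\Phi_\Ga(\alpha)>0$ for all $i\in\Ga\sm\La$, then $\ka(0)>0$. Otherwise $\ka\equiv0$.
\end{lemma}
\begin{proof}
Write $Q=Q^\La$ and $B=\{z\in E_\Ga:z_i\leq L\text{ for some }i\in\Ga\sm\La\}$. Outside $B$ the rows of $Q$ and $P^\Ga$ agree. Let $\bar f(z)$ be the maximum of $f(z+w)$ over $\max_i|w_i|\leq L$. We claim that
\begin{equation}\label{eq:finite}
g^\La(\one_B\bar f)<\infty\quad\text{on }E_\La.
\end{equation}
Fix $i\in\Ga\sm\La$ and $J=\Ga\sm\{i\}$, and consider the sum over $0\leq z_i\leq L$. If $J\neq\La$, expand $g^\La$ by~\eqref{eq:expansion}. For the term $F$, take the vector $b$ attached to $\alpha$ and to the flag obtained by adding $\Ga$, and $\La$ if it is not empty, to $F$. The rows of this term lie in $\ell^1_\theta$ with $\theta=\alpha_J+b_{I\sm J}$. By~\eqref{eq:fbound}, $\bar f(z)\leq Ce^{\theta\cdot z}$ when $0\leq z_i\leq L$. If $J=\La$, the same argument applies to $g^\La$ itself, by Lemma~\ref{lem:norms}~ii). This proves~\eqref{eq:finite}.

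Since $P^\Ga f=f$, we have $Q^nf=f+\sum_{r<n}Q^r(Q-P^\Ga)f$. By~\eqref{eq:finite} the limit exists and satisfies~\eqref{eq:kappa1}. The rows of $Q$ have finite support, so $Q\ka=\ka$.

Let $q_n(z)$ be the probability that the twisted walk started from $z$ avoids $B$ at times $0,\dots,n$, and let $q=\lim_nq_n$. Splitting at the last visit to $B$,
\[
Q^nf=fq_n+\sum_{r<n}Q^r\one_BQ(fq_{n-r-1})+Q^n(\one_Bf).
\]
By~\eqref{eq:finite} and dominated convergence,
\begin{equation}\label{eq:kappa2}
\ka=fq+g^\La\one_BQ(fq).
\end{equation}
Suppose that $\partial_i\Phi_\Ga(\alpha)\leq0$ for some $i\in\Ga\sm\La$. Along its returns to $\Z^\Ga$, the $i$-th coordinate of the twisted walk is a non-constant random walk with non-positive mean. It is unbounded below, so $q\equiv0$ and $\ka\equiv0$.

In the opposite case,~\eqref{eq:lln} gives $q(z)>0$, hence $\ka(z)>0$, for every $z\in\Z^\Ga$ with large coordinates in $\Ga\sm\La$. By irreducibility $Q^n(0,z)>0$ for some such $z$ and some $n$. Hence $\ka(0)>0$.
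\end{proof}

\subsection{Proof of Proposition~\ref{prop:harm}}
Lemma~\ref{lem:kappa} applies to each pair $\La_{l-1}\subsetneq\La_l$. The last factor of $c_F(\alpha,y)$ is finite by Lemma~\ref{lem:norms}~ii) and positive by irreducibility.

It remains to describe the $\ka$-transform. Take $\La=\emptyset$ and $\Ga=\La_1$, so that $0\in B$. Define a measure on infinite paths as follows. Take a finite path from $0$ to $B$ followed by one more step, to a point $z$, and give it its $Q$-weight multiplied by $f(z)$. Continue with the twisted walk from $z$, restricted to the event that it never visits $B$. By~\eqref{eq:kappa2}, the cylinder $(z_0,\dots,z_n)$ has mass
\[
Q(z_0,z_1)\cdots Q(z_{n-1},z_n)\,\ka(z_n).
\]
Indeed, the two terms of~\eqref{eq:kappa2} account for a last visit to $B$ before time $n$, and at time $n$ or later. After division by $\ka(0)$ this measure is therefore the law of the $\ka$-transform. The assertion follows from~\eqref{eq:lln}. \qed

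\subsection{Identification of the residues}
\begin{lemma}\label{lem:residue}
Let $(A,\alpha)$ be saturated, where $A$ has top $J$, and let $\alpha$ be admissible for all flags $F\supset A$ with top $J$. Then
\[
\sum_{F\supset A}\frac{\widehat\rho_F(\alpha)}{\prod_{\Ga\in F\sm A}(1-\Phi_\Ga(\alpha))}=\ka_{\La_1(A),\alpha}(j)\,c_A(\alpha,y).
\]
This number is zero if $(A,\alpha)$ is not proper.
\end{lemma}
\begin{proof}
The number $\widehat\rho_F(\alpha)$ is obtained by applying the kernel in~\eqref{eq:rho} to the function $z\mapsto e^{\alpha\cdot z}\one\{z_{I\sm J}=y\}$. All sums converge absolutely. Apply the factors from right to left. Each $H^\Ga$ then acts on a function $\psi$ with $\psi(z+w)=e^{\alpha\cdot w}\psi(z)$ for $w\in\Z^\Ga$. For such a function,~\eqref{eq:H} gives
\[
H^\Ga\psi=\begin{cases}(1-\Phi_\Ga(\alpha))\,G^\Ga\psi&\text{if }\Ga\in F\sm A,\\
(g^\Ga\psi)(0)\,f^\Ga_\alpha&\text{if }\Ga\in A.\end{cases}
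\]
The second expression has rank one. The sum over $F$ is therefore a product of $\sum_xg^J(0,x+y)e^{\alpha\cdot x}$ and of one factor for each pair $\La\subsetneq\Ga$ of consecutive members of $A\cup\{\emptyset\}$.

Fix such a pair. Put $N_\Ga=f^\Ga_\alpha$ and, for $\La\subsetneq\Delta\subsetneq\Ga$, define recursively
$N_\Delta=\sum_{\Delta\subsetneq\Delta'\subset\Ga}G^\Delta W_{\Delta,\Delta'}N_{\Delta'}$. The factor of the pair is
\[
\sum_{\emptyset\subsetneq\Delta\subset\Ga}(\Id+g\widetilde W_{\emptyset,\Delta})N_\Delta(j)\ \text{ if }\La=\emptyset,
\qquad
\sum_{\La\subsetneq\Delta\subset\Ga}g^\La W_{\La,\Delta}N_\Delta(0)\ \text{ if }\La\neq\emptyset.
\]
On the other hand, insert~\eqref{eq:mobius} in~\eqref{eq:kappa1}, and expand $g^\La$ with top $\Delta$ in each term $g^\La W_{\Delta,\Ga}f^\Ga_\alpha$. The sums converge absolutely, as in the proof of~\eqref{eq:finite}. We get
\[
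\ka^{\La,\Ga}_\alpha=\sum_{\La\subsetneq\Delta\subset\Ga}(\Id+g^\La\widetilde W_{\La,\Delta})N_\Delta
=\sum_{\La\subsetneq\Delta\subset\Ga}\bigl(N_\Delta-\Pi^\La N_\Delta+g^\La W_{\La,\Delta}N_\Delta\bigr).
\]
This identifies the factor when $\La=\emptyset$. When $\La\neq\emptyset$ we have $\Pi^\La N_\Delta(0)=\Phi_\La(\alpha)N_\Delta(0)=N_\Delta(0)$, so the factor is $\ka^{\La,\Ga}_\alpha(0)$. The last assertion follows from Lemma~\ref{lem:kappa}.
\end{proof}

\section{A Local Limit Theorem}\label{sec:llt}
\begin{prop}\label{prop:llt}
Let $F$ have top $J$, let $x_n\in\Z^J$ with $\min_{i\in J}x_{n,i}\to\infty$, and suppose that $\alpha_n=\alpha_F(x_n)$ converges to an admissible point $\alpha$. Put $A=\{\La\in F:\Phi_\La(\alpha)=1\}$. Then $J\in A$ and, for large $n$, $\alpha_A(x_n)=\alpha_n$ and $\Theta_A(x_n)\geq c\|x_n\|^{-d/2}$. If $\rho$ is a signed measure on $\Z^J$ which lies in $\ell^1_\beta$ for all $\beta$ near $\alpha$, then
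\[
(\rho*T_F)(x_n)=\Bigl(\frac{\widehat\rho(\alpha)}{\prod_{\Ga\in F\sm A}(1-\Phi_\Ga(\alpha))}+o(1)\Bigr)\Theta_A(x_n)e^{-\sigma_A(x_n)}.
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:adm}, $\Phi_J(\alpha_n)=1$, so $J\in A$. For large $n$ the multipliers $s_\Ga$, $\Ga\in F\sm A$, vanish, so $\alpha_n=\alpha_A(x_n)$. For these $\Ga$, the measure $U_\Ga$ lies in $\ell^1_\beta$ for $\beta$ near $\alpha$ and can be absorbed in $\rho$. We may thus assume $F=A=\{\La_1,\dots,\La_m\}$. By dominated convergence it suffices to show that
\begin{equation}\label{eq:goal}
R_n(w)=e^{\alpha_n\cdot(x_n-w)}\,T_F(x_n-w)/\Theta_F(x_n)
\end{equation}
tends to $1$ for each $w\in\Z^J$, and that $R_n(w)\leq Ce^{\delta_n\|w\|}$ with $\delta_n\to0$.

\smallskip\noindent{\em Step 1: integral representation.}
Write $\Phi_l=\Phi_{\La_l}$, $v_l=\nabla\Phi_l(\alpha_n)$, $\eps_l=1-\Phi_l(\alpha_n)$, and $s_l$ for the multipliers in~\eqref{eq:kkt}. For $t\in\R_+^m$ let $p_t$ be the compound Poisson distribution on $\Z^J$ with Laplace transform
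\[
\eta\mapsto\exp\sum_lt_l\bigl(\Phi_l(\alpha_n+\eta)-\Phi_l(\alpha_n)\bigr).
\]
Since $U_\La=\int_0^\infty e^{-t}\sum_rt^r\nu_\La^{*r}/r!\,dt$, we have
\begin{equation}\label{eq:poisson}
e^{\alpha_n\cdot x}\,T_F(x)=\int_{\R_+^m}e^{-\eps\cdot t}p_t(x)\,dt.
\end{equation}
The support of $\nu_{\La_l}$ generates $\Z^{\La_l}$. Hence, for $\beta$ near $\alpha$ and $\zeta\in[-\pi,\pi]^J$,
\begin{equation}\label{eq:fourier}
\operatorname{Re}\bigl(\Phi_l(\beta+\mathrm i\zeta)-\Phi_l(\beta)\bigr)\leq-c\|\zeta_{\La_l}\|^2.
\end{equation}

\smallskip\noindent{\em Step 2: the scales.}
Put $\bar s_l=s_l+\dots+s_m$ and $\bar t_l=t_l+\dots+t_m$. For $i\in\La_m\sm\La_{m-1}$ we have $x_{n,i}=s_mv_{m,i}$, so $s_m\to\infty$. Let $\sD$ be the diagonal matrix equal to $\sqrt{\bar s_l}$ on the block $\La_l\sm\La_{l-1}$, whose size we denote by $d_l$. Then
\[
\|\sD\zeta\|^2=\sum_ls_l\|\zeta_{\La_l}\|^2\qquad\text{and}\qquad \bar s_l\|\zeta_{\La_l}\|^2\leq\|\sD\zeta\|^2.
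\]
So the eigenvalues of $\sD^{-1}\cC_F(x_n)\sD^{-1}$ are bounded away from $0$ and $\infty$.

Set $t_l=s_l+r_l\sqrt{\bar s_l}$. Then $\sum_lt_lv_l-x_n=\sD Mr$, where $M$ has columns $\sqrt{\bar s_l}\,\sD^{-1}v_l$. This matrix is block triangular. It is bounded because $\bar s_l$ is non-increasing in $l$, and its diagonal blocks stay away from $0$ by Lemma~\ref{lem:adm}~ii). Thus $c\|r\|\leq\|Mr\|\leq C\|r\|$, and
\begin{equation}\label{eq:gauss}
ce^{-C\|r\|^2}\leq\det\sD\cdot\cN(\sD Mr)\leq Ce^{-c\|r\|^2}.
\end{equation}

\smallskip\noindent{\em Step 3: bounded $r$.}
For fixed $w$, and uniformly for bounded $r$,
\begin{equation}\label{eq:local}
\det\sD\cdot\bigl|p_t(x_n-w)-\cN(\sD Mr)\bigr|\to0.
\end{equation}
To see this, put $\zeta=\sD^{-1}\omega$ in the Fourier inversion formula for $p_t$. Since $\bar t_l/\bar s_l\to1$, the integrand is at most $e^{-c\|\omega\|^2}$ by~\eqref{eq:fourier}. For fixed $\omega$, Taylor's formula shows that its exponent is
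\[
\mathrm i\,\omega\cdot Mr-\tfrac12\zeta\cdot\cC_F(x_n)\zeta
+O\Bigl(|\zeta\cdot w|+\sum_l|t_l-s_l|\,\|\zeta_{\La_l}\|^2+\sum_lt_l\|\zeta_{\La_l}\|^3\Bigr).
\]
The error is $O(s_m^{-1/2})$ by Step~2. This gives~\eqref{eq:local}.

\smallskip\noindent{\em Step 4: large $r$.}
For large $n$, all $t\in\R_+^m$ and all $w$,
\begin{equation}\label{eq:tail}
\det\sD\cdot p_t(x_n-w)\leq C\exp\bigl(-c\|r\|+s_m^{-1/2}\|w\|\bigr).
\end{equation}
Tilt $p_t$ by $\eta=-\sD^{-1}Mr/\|Mr\|$, with $\eta=0$ if $r=0$. Note that $\|\eta_{\La_l}\|^2\leq1/\bar s_l$. By~\eqref{eq:fourier}, the tilted probabilities are at most $C\prod_l(1+\bar t_l)^{-d_l/2}$. The logarithm of the ratio of $p_t$ to the tilted distribution at $x_n-w$ is
\[
\eta\cdot w+\eta\cdot\sD Mr+O\Bigl(\sum_lt_l\|\eta_{\La_l}\|^2\Bigr)
\leq s_m^{-1/2}\|w\|-\|Mr\|+C\bigl(1+s_m^{-1/2}\|r\|\bigr).
\]
Finally $\bar s_l/(1+\bar t_l)\leq C(1+\|r\|^2)$. Indeed, either $\bar t_l\geq\bar s_l/2$, or $\bar s_l/2\leq|\bar t_l-\bar s_l|\leq m\|r\|\sqrt{\bar s_l}$. These three bounds give~\eqref{eq:tail}.

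\smallskip\noindent{\em Step 5: integration.}
Let $\mathfrak m_n$ be the image of $e^{-\eps\cdot t}dt$ under $t\mapsto r$. It is a product measure. Since $s_l\eps_l=0$, each factor is either a multiple of Lebesgue measure on a half-line containing $\R_+$, or has a decreasing density on $\R_+$. So the mass of every unit cube is at most $\mathfrak m_n([0,1]^m)$, and this number is at least $e^{-m}$. By~\eqref{eq:gauss},
\[
\Theta_F(x_n)=\int\cN(\sD Mr)\,\mathfrak m_n(dr)\geq c\,\mathfrak m_n([0,1]^m)/\det\sD.
\]
The lower bound on $\Theta_F$ follows, because $\bar s_1\leq C\|x_n\|$ by linear independence of the $v_l$. Insert~\eqref{eq:tail} in~\eqref{eq:poisson} and sum over unit cubes. This gives $R_n(w)\leq C\exp(s_m^{-1/2}\|w\|)$. It also shows, together with~\eqref{eq:gauss}, that for fixed $w$ the region $\|r\|>r_0$ contributes $O(e^{-cr_0})\Theta_F(x_n)$ to~\eqref{eq:poisson} and to $\Theta_F(x_n)$. On the region $\|r\|\leq r_0$ we use~\eqref{eq:local}. Letting $n\to\infty$ and then $r_0\to\infty$ gives $R_n(w)\to1$.
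\end{proof}

\section{A Lower Bound for the Green Function}\label{sec:lower}
Condition (B) is assumed throughout this section. Our aim is the following estimate.

\begin{prop}\label{prop:lower}
For every flag $F$ with top $J$ and every $y\in\Z_+^{I\sm J}$, there is $c>0$ such that $g(0,x+y)\geq c\,T_F(x)$ for all $x\in\Z_+^J$.
\end{prop}

\subsection{The main idea of the proof}
Put $\cG_\emptyset=g(0,\cdot)$, $U_\emptyset=\delta_0$, and $\cG_\La=G^\La(0,\cdot)$ for $\La\neq\emptyset$. We compare $\cG_\La$ with $\cG_{\La\cup\{i\}}$. Near the wall $\{z_i=0\}$ the second function is exponentially smaller than the first, so logarithmic estimates are enough there. A last exit decomposition carries the comparison to all other points without loss.

\subsection{Optimal broken lines}
The sets $\{\Phi_\La\leq1\}$ have the common interior point $a$. The support function of their intersection is therefore the infimal convolution of their support functions, and the infimum is attained~\cite[Corollary~16.4.1]{Rock}:
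\begin{equation}\label{eq:infconv}
\sigma_F(v)=\min\Bigl\{\sum_{\La\in F}\sigma_\La(v^\La):\ v^\La\in\R^\La,\ \sum_{\La\in F}v^\La=v\Bigr\}.
\end{equation}
A {\em $\La$-line} is a broken line starting at $0$ whose successive pieces are non-zero vectors $v^l\in\R^{\La_l}$, with $\La\subset\La_1\subset\dots\subset\La_m$. Its {\em cost} is $\sum_l\sigma_{\La_l}(v^l)$. Let $V_\La(v)$ be the minimal cost of a $\La$-line ending at $v$. By~\eqref{eq:infconv} and subadditivity it is attained, and it is the minimum of $\sigma_F(v)$ over the flags whose members contain $\La$ and whose top contains the support of $v$.

If all members of $F$ contain $i$, we denote by $F-i$ the family of the non-empty sets $\Ga\sm\{i\}$, $\Ga\in F$.

\begin{lemma}\label{lem:strict}
Let all members of a flag $F$ with top $J$ contain $i$, and let $v\in\R^{J\sm\{i\}}$, $v\neq0$. There is a strict point $\beta\in D_F$ with $\beta\cdot v>\sigma_{F-i}(v)$.
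\end{lemma}
\begin{proof}
Let $\alpha\in D_{F-i}$ attain $\sigma_{F-i}(v)$, and let $b$ be given by~\eqref{eq:adm}. Then $\alpha+b_i\e_i$ is a strict point of $D_F$. By (B) and Lemma~\ref{lem:adm}, so is $\beta=\alpha+b_i\e_i+\eps v$ for small $\eps>0$.
\end{proof}

\begin{lemma}\label{lem:geodesic}
Let $v_i\geq0$ for all $i\notin\La$, and consider a $\La$-line of minimal cost ending at $v$. If $i\notin\La$ and $l$ is the first index with $i\in\La_l$, then the $i$-th coordinate of the line is positive at all times after the start of the $l$-th piece.
\end{lemma}
\begin{proof}
This coordinate is zero at the start of the $l$-th piece and non-negative at the end of the line. If the assertion fails, it vanishes at some later time. Consider the portion between these two zeros. Its faces form a flag $F$ whose members contain $i$, and its displacement $v'$ satisfies $v'_i=0$.

If $v'=0$, the cost of the portion is positive, since $\sigma_\Ga(w)>a\cdot w$ for non-zero $w\in\R^\Ga$. Deleting it lowers the cost. If $v'\neq0$, its cost is at least $\sigma_F(v')$, which exceeds $\sigma_{F-i}(v')$ by Lemma~\ref{lem:strict}. By~\eqref{eq:infconv} we can replace it by a cheaper portion with faces in $F-i$. The faces remain nested, because the earlier ones do not contain $i$. Both cases contradict minimality.
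\end{proof}

\subsection{Logarithmic estimates}
\begin{lemma}\label{lem:rough}
If $z_n\in E_\La$, $r_n=\|z_n\|\to\infty$ and $z_n/r_n\to v$, then
\[
\liminf_n\,r_n^{-1}\log\cG_\La(z_n)\geq-V_\La(v).
\]
\end{lemma}
\begin{proof}
Take an optimal $\La$-line ending at $v$ and remove the initial fraction $\eps$ of each piece. By Lemma~\ref{lem:geodesic}, on what remains of the $l$-th piece the coordinates in $\La_l\sm\La$ are bounded below by a positive constant. Dilate this segment by $r_n$. Within distance $o(r_n)$ of it, $S^\La$ has the same transitions as $S^{\La_l}$. When $\La=\emptyset$, the origin is not in this region.

By Lemma~\ref{lem:adm}, $v^l=s\nabla\Phi_{\La_l}(\alpha)$ with $s>0$, $\Phi_{\La_l}(\alpha)=1$ and $\alpha\cdot v^l=\sigma_{\La_l}(v^l)$. Start the twisted walk at a point of $\Z^{\La_l}$ nearest to the beginning of the segment, and stop it after $\lfloor(1-\eps)sr_n\rfloor$ excursions. By~\eqref{eq:lln}, with probability tending to $1$ it follows the segment to its end within distance $o(r_n)$. Undoing the change of measure, this event has probability at least $\exp(-r_n(1-\eps)\sigma_{\La_l}(v^l)-o(r_n))$ for $S^\La$.

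It remains to join $0$ to the first segment, each segment to the next one, and the last one to $z_n$. By (A2) this can be done by paths of length $O(\eps r_n)$ and probability at least $e^{-C\eps r_n}$. When $\La=\emptyset$ and $\eps$ is small, only the first of these paths can meet the origin, and we keep its part after the last visit to $0$. Multiplying the probabilities and letting $\eps\to0$ gives the result.
\end{proof}

\begin{lemma}\label{lem:compare}
If $i\notin\La$ and $\Ga=\La\cup\{i\}$, then $U_\La*\cG_\Ga\leq C\,\cG_\La$ on $E_\La$.
\end{lemma}
\begin{proof}
Let $\mathcal S=\{z\in E_\La:z_i\leq2L\}$. Take $z_n\in\mathcal S$ with $r_n=\|z_n\|\to\infty$ and $z_n/r_n\to v$, so that $v_i=0$. We have $\cG_\Ga=U_\Ga*g^\Ga(0,\cdot)$. By Lemma~\ref{lem:expansion} this is a sum of terms indexed by the flags $F$ with smallest member $\Ga$ and top $I$, and the term $F$ is $O(e^{-\beta\cdot z})$ for every strict $\beta\in D_F$. The same holds for $\Ga=I$, since $\cG_I=U_I$. Lemma~\ref{lem:strict} provides such a point with $\beta\cdot v>\sigma_{F-i}(v)\geq V_\La(v)$. With Lemma~\ref{lem:rough} we get
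\[
\limsup_n\,r_n^{-1}\log\bigl(\cG_\Ga(z_n)/\cG_\La(z_n)\bigr)<0.
\]
By compactness of the set of directions, $\cG_\Ga(z)/\cG_\La(z)\leq Ce^{-c\|z\|}$ on $\mathcal S$.

For $w\in\Z^\La$, the Markov property at the first visit to $w$ gives $U_\La(w)\cG_\La(z-w)\leq U_\La(0)\cG_\La(z)$. For $\La=\emptyset$ this is an identity. Hence, for $z\in\mathcal S$,
\[
(U_\La*\cG_\Ga)(z)\leq C\,\cG_\La(z)\sum_{w\in\Z^\La}e^{-c\|z-w\|}\leq C\,\cG_\La(z).
\]
Now let $z\in E_\La$ with $z_i>2L$. For a path from $\Z^\La$ to $z$, the last point $z'$ with $z'_i\leq2L$ satisfies $z'_i>L$. From that point on, $S^\La$ and $S^\Ga$ have the same transitions and the origin is not met. There is thus one kernel $\mathcal E\geq0$ such that
\[
(U_\La*\cG_\Ga)(z)=\sum_{z'\in\mathcal S}(U_\La*\cG_\Ga)(z')\,\mathcal E(z',z),\qquad
\cG_\La(z)=\sum_{z'\in\mathcal S}\cG_\La(z')\,\mathcal E(z',z).
\]
The inequality on $\mathcal S$ therefore holds at $z$ with the same constant.
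\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
Since $U_\La\geq\delta_0$, adding members to $F$ increases $T_F$. We may thus assume $|\La_l|=l$ for all $l$. By irreducibility, $U_J(x)\leq C\,\cG_J(x+y)$ for $x\in\Z^J$. Repeated use of Lemma~\ref{lem:compare} gives, for $x\in\Z_+^J$,
\begin{align*}
T_F(x)&\leq C\,(U_{\La_1}*\dots*U_{\La_{m-1}}*\cG_{\La_m})(x+y)\\
&\leq C\,(U_{\La_1}*\dots*U_{\La_{m-2}}*\cG_{\La_{m-1}})(x+y)\leq\dots\leq C\,\cG_\emptyset(x+y).
\end{align*}
The lemma is applied to $U_{\La_l}*\cG_{\La_{l+1}}$ only at points of $E_{\La_l}$, because the remaining convolutions shift only coordinates in $\La_l$. \qed

\section{Asymptotics of the Green Function}\label{sec:proofs}
\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:regular}}
For Theorem~\ref{th:main}, let $\cF$ be the set of all flags with top $J$. For Theorem~\ref{th:regular}, let $\cF=\cF(u)$ and $J=I$. For $F\in\cF$ put $A(F)=\{\La\in F:\Phi_\La(\alpha_F)=1\}$, and let $M_n=\sum_{F\in\cF}T_F(x_n)$. In both cases the following properties hold.
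\begin{enumerate}[label=(\alph*)]
\item For $F\in\cF$, $\alpha_F(x_n)$ converges to the admissible point $\alpha_F$, and $A(F)\in\cF$.
\item If $A\in\cF$ and $F\supset A$ has top $J$, then $F\in\cF$. If moreover $\alpha_A\in D_F$, then $\alpha_A$ is admissible for $F$.
\item If $F\notin\cF$ has top $J$, then $(\rho_F*T_F)(x_n)=o(M_n)$.
\end{enumerate}
Under (B) there is nothing to prove. Let $u$ be regular and $F\in\cF(u)$. By Lemma~\ref{lem:adm}, $\alpha_F(u)$ is the unique maximizer of $\alpha\cdot u$ on $D_F$. The maximizers for $x_n$ converge to it, so they are admissible for large $n$. By~\eqref{eq:kkt} the same point is the maximizer on $D_{A(F)}$, whence $\sigma^*_{A(F)}(u)=\sigma^*_F(u)$. This is (a).

Adding members to a flag can only decrease $\sigma^*_F(u)$. If $\alpha_A\in D_F$, it is the maximizer on $D_F$, so it equals $\alpha_F(u)$. This is (b).

If $F\notin\cF(u)$, there is a strict admissible $\beta\in D_F$ with $\beta\cdot u>\min_{F'}\sigma^*_{F'}(u)$. By Theorem~\ref{th:flag}, $|\rho_F*T_F|(x)\leq Ce^{-\beta\cdot x}$. The lower bound of Proposition~\ref{prop:llt} then gives (c).

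\smallskip
By (a) and Proposition~\ref{prop:llt}, for $F\in\cF$ and $A=A(F)$ we have $\alpha_A=\alpha_F$ and
\begin{gather}
T_A(x_n)\sim\Theta_A(x_n)e^{-\sigma_A(x_n)},\qquad T_F(x_n)=O(T_A(x_n)),\label{eq:TA}\\
(\rho_F*T_F)(x_n)=\Bigl(\frac{\widehat\rho_F(\alpha_A)}{\prod_{\Ga\in F\sm A}(1-\Phi_\Ga(\alpha_A))}+o(1)\Bigr)T_A(x_n).\label{eq:termF}
\end{gather}
We group the terms of Theorem~\ref{th:flag} according to $A$.

Suppose that $(A,\alpha_A)$ is not saturated. There is then $\Ga\notin A$ such that $A\cup\{\Ga\}$ is a flag with top $J$ and $\Phi_\Ga(\alpha_A)\geq1$. Proposition~\ref{prop:llt} with $\rho=\delta_w$ and Fatou's lemma give
\[
\liminf_n\frac{T_{A\cup\{\Ga\}}(x_n)}{T_A(x_n)}\geq\sum_wU_\Ga(w)e^{\alpha_A\cdot w}=+\infty.
\]
By (b), $T_A(x_n)=o(M_n)$.

Suppose that $(A,\alpha_A)$ is saturated, and let $F\supset A$ have top $J$. Then $\alpha_A\in D_F$, and it is admissible by (b). By continuity $\alpha_A(x_n)\in D_F$ for large $n$, so $\alpha_F(x_n)=\alpha_A(x_n)$. The flags $F\in\cF$ with $A(F)=A$ are thus exactly those containing $A$, and Lemma~\ref{lem:residue} evaluates the sum of their coefficients in~\eqref{eq:termF}.

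With (c) and~\eqref{eq:TA} we obtain
\begin{gather}
g(j,k_n)=\sum_{A\in\mathcal P}\ka_{\La_1(A),\alpha_A}(j)\,c_A(\alpha_A,y)\,T_A(x_n)+o(M_n),\label{eq:almost}\\
M_n=O\Bigl(\sum_{A\in\cF:\ (A,\alpha_A)\text{ saturated}}T_A(x_n)\Bigr).\label{eq:Mn}
\end{gather}
It remains to show that $M_n=O(\sum_{A\in\mathcal P}T_A(x_n))$, which also shows that $\mathcal P\neq\emptyset$. For a regular direction, every saturated pair in~\eqref{eq:Mn} is proper by definition. Under (B), Proposition~\ref{prop:lower} gives $g(0,k_n)\geq cM_n$, and we use~\eqref{eq:almost} with $j=0$. Now~\eqref{eq:main} follows from~\eqref{eq:almost} and~\eqref{eq:TA}. \qed

\subsection{Proof of Theorem~\ref{th:generic}}
Let $A$ be a flag with top $I$ and $m$ members. By Lemma~\ref{lem:adm}, the equations $\Phi_\La(\alpha)=1$, $\La\in A$, define a manifold of dimension $d-m$, possibly empty. Consider the vectors $\sum_{\La\in A}s_\La\nabla\Phi_\La(\alpha)$ with $\alpha$ in this manifold and some $s_\La=0$. They form a cone which is a smooth image of manifolds of dimension $d-1$, hence a null set. The function $V$ is Lipschitz and homogeneous. So almost every interior direction $u$ lies outside these cones and is a point of differentiability of $V$. Fix such a $u$ and put $\alpha=\nabla V(u)$.

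Let $F$ have top $I$ and $\sigma_F(u)=V(u)$. The function $\sigma_F$ is differentiable at $u$ with gradient $\alpha_F(u)$, because the maximizer is unique. Since $\sigma_F\geq V$, we get $\alpha_F(u)=\alpha$. By the choice of $u$, the multipliers of all members of $A(F)=\{\La_1,\dots,\La_m\}$ are positive. The pieces $s_{\La_l}\nabla\Phi_{\La_l}(\alpha)$ form an $\emptyset$-line ending at $u$, of cost $\alpha\cdot u=V_\emptyset(u)$.

By Lemma~\ref{lem:geodesic}, this line can be recovered backwards from $u$ and $\alpha$. The face $\La$ of a piece is the support of its end point. The start of the piece is found by following $-\nabla\Phi_\La(\alpha)$ until a coordinate in $\La$ vanishes. Hence $A=A(F)$ is the same for all flags $F$ with $\sigma_F(u)=V(u)$. It follows that $V=\sigma_A$ in a conic neighborhood of $u$.

Let $k/\|k\|\to u$ with $\|k\|\to\infty$. If $\sigma_F(u)>V(u)$, then $T_F(k)=o(T_A(k))$, because $T_F(k)\leq Ce^{-\beta\cdot k}$ for every strict $\beta\in D_F$. The only flag of $\mathcal P$ which can satisfy $\sigma_F(u)=V(u)$ is $A$. As $g(0,k)\geq cT_A(k)$, we must have $A\in\mathcal P$, and~\eqref{eq:main} reduces to the term $A$.

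Finally, all multipliers $s_\La(k)$, $\La\in A$, are of order $\|k\|$. The exponential in~\eqref{eq:Theta} is then equal to $1$, and the integral is equivalent to the integral over $\R^m$. The latter is
\[
(2\pi)^{-(d-m)/2}\bigl(\det\cC\,\det(\mathsf V^\top\cC^{-1}\mathsf V)\bigr)^{-1/2},
\]
with $\cC$ and $\mathsf V$ computed at $k$. Since $\cC_A(k)/\|k\|\to\cC_A(u)$, the theorem follows. \qed

\section{Perturbations of Jackson Networks}\label{sec:jackson}
We prove Theorem~\ref{th:jackson}. The idea is to construct admissible points from linear Lyapunov functions of the time-reversed network.

\subsection{The reversed network}
Let $\gamma_i=\log(\mu_i/\bar\lambda_i)>0$. The measure $e^{-\gamma\cdot z}$ is invariant for the network. The time reversal is the Jackson network with the same service rates and with
\[
\lambda^*_i=\bar\lambda_i\Bigl(1-\sum_lr_{il}\Bigr),\qquad r^*_{il}=\bar\lambda_lr_{li}/\bar\lambda_i,
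\]
see Kelly~\cite{Kelly}. Both networks satisfy (A2), since a customer can be routed from the outside to any node and from any node to the outside. Reversing the excursions of the local walks gives
\begin{equation}\label{eq:reverse}
\Phi_\La(\alpha)=\Phi^*_\La(\gamma-\alpha),
\end{equation}
where a star refers to the reversed network.

For $\La\subset I$, define the row vector $x^\La$ by $x^\La_i=\mu_i$ for $i\in\La$ and $x^\La_i=(\lambda^*+x^\La R^*)_i$ for $i\notin\La$. Put $v^\La=\lambda^*+x^\La R^*-x^\La\in\R^\La$. The network is {\em non-degenerate} if
\begin{equation}\label{eq:nondeg}
(\lambda^*+x^\La R^*)_i\neq\mu_i\quad\text{for all }i\in I\text{ and }\La\subset I.
\end{equation}
For fixed $\lambda$ and $R$, each of these conditions excludes one hyperplane of vectors $\mu$. We call $\La$ {\em ergodic} if $x^\La_i<\mu_i$ for all $i\notin\La$. The sets $\emptyset$ and $I$ are ergodic. Let $w=(\Id-R^*)^{-1}\one$, a vector with positive coordinates.

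\begin{lemma}\label{lem:jackson}\leavevmode
\begin{enumerate}[label=\roman*)]
\item If $\La$ is ergodic and $\La\subsetneq\Ga$, then $v^\Ga_i\geq v^\La_i$ for $i\in\La$, and $w_{I\sm\La}\cdot v^\Ga<0$.
\item If $\Ga$ is ergodic, $\La\subset\Ga$ and $v^\Ga_i<0$ for all $i\in\Ga\sm\La$, then $\La$ is ergodic.
\item Let $\Delta\neq\emptyset$. If $\theta\cdot v^\Ga<0$ for all ergodic $\Ga\supset\Delta$, then $\gamma-\eps\theta\in O_\Delta$ for small $\eps>0$.
\item For small $\eps>0$, the vector $b=\gamma-\eps w$ satisfies (A3), and $\gamma$ is admissible for every flag with top $I$ made of ergodic sets. For ergodic $\La\neq\emptyset$, $\Phi_\La(\gamma)=1$ and $\nabla\Phi_\La(\gamma)$ is a positive multiple of $-v^\La$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) We have $x^\Ga\geq x^\La$ on $\Ga$, and both vectors solve the same monotone linear system off $\Ga$. So $\delta=x^\Ga-x^\La$ is non-negative. It is non-zero and vanishes on $\La$. Now $v^\Ga-v^\La=-\delta(\Id-R^*)$, which gives the first inequality. The second one follows because $w_{I\sm\La}\cdot v^\La=0$ and the coordinates of $(\Id-R^*)w_{I\sm\La}$ outside $\La$ are at least $1$.

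ii) We have $x^\Ga\geq\lambda^*+x^\Ga R^*$ off $\La$ and $x^\Ga=x^\La$ on $\La$, so $x^\La\leq x^\Ga$. For $i\notin\La$ this gives $x^\La_i\leq(\lambda^*+x^\Ga R^*)_i<\mu_i$.

iii) Let $S$ be the local walk of the reversed network for $\Delta$. We use the fluid limit theorem for Jackson networks, see~\cite{CM,Dai}. For any starting points $z_n$, the processes $(S(\lfloor nt\rfloor)-z_n)/n$, $t\in[0,1]$, are tight. Every limit is Lipschitz with derivative $\lambda^*+x(t)R^*-x(t)$, where $0\leq x_i(t)\leq\mu_i$ and $x_i(t)=\mu_i$ for $i\in\Delta$. For almost every $t$, the $i$-th coordinate of the derivative vanishes if $x_i(t)<\mu_i$. Arbitrary starting points are allowed, since a coordinate which is in $\Delta$ or exceeds $n$ can be replaced by $n+1$ without changing the first $n$ increments.

It follows that $x(t)=x^\Ga$ for the set $\Ga=\{i:x_i(t)=\mu_i\}$, which is ergodic and contains $\Delta$. Therefore $\sup_z\E_z(\theta\cdot(S(n)-z))<0$ for some $n$. The jumps are bounded, so $\sup_z\E_z(e^{\eps\theta\cdot(S(n)-z)})<1$ for small $\eps>0$. We conclude by Lemma~\ref{lem:norms}~i) and~\eqref{eq:reverse}.

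iv) By i) and iii), $\gamma-\eps w_{I\sm\La}\in O_{\La\cup\{i\}}$ for ergodic $\La$ and $i\notin\La$. This is~\eqref{eq:adm}, and for $\La=\emptyset$ it is (A3). For ergodic $\La$, the coordinates outside $\La$ of the reversed local walk form a positive recurrent Jackson network with throughputs $x^\La_i$. The stationary drift of the other coordinates is $v^\La$. Hence $\Phi^*_\La(0)=1$ and $\nabla\Phi^*_\La(0)=\E^*_0(\tau_\La)\,v^\La$, and we use~\eqref{eq:reverse}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:jackson}}
Assumptions (A2) and (A3) are open, and (A3) holds with a vector $a$ having positive coordinates. Thus $\sum_kg(0,k)\leq\|g\|_a<\infty$, which gives positive recurrence for a stochastic walk.

Let $p$ denote the network. Suppose that there are walks $p_n\to p$ and directions $u_n\to u\in\mathcal K$ such that $u_n$ is not regular for $p_n$. We may assume that the same flag $F\in\cF(u_n)$ violates the definition for all $n$.

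\smallskip\noindent{\em Step 1: an upper bound.}
Start from $u$ and move with velocity $v^I$. Since $w\cdot v^I<0$, some coordinates reach $0$. The support $\La$ of the point reached is ergodic by Lemma~\ref{lem:jackson}~ii). Continue with velocity $v^\La$, and so on until the origin. The supports met form a flag $A$ of ergodic sets, and $u$ is a positive combination of the vectors $\nabla\Phi_\La(\gamma)$, $\La\in A$. Hence $\sigma_A(u)=\gamma\cdot u$ for $p$. By~\eqref{eq:usc} and the minimality of $F$, the numbers $\sigma_F^*(u_n)$ computed for $p_n$ satisfy
\[
\limsup_n\sigma^*_F(u_n)\leq\gamma\cdot u.
\]
A strict admissible point for $p$ remains admissible for $p_n$ when $n$ is large. With Lemma~\ref{lem:adm}~i) we obtain
\begin{equation}\label{eq:step1}
\alpha\cdot u\leq\gamma\cdot u\quad\text{for every $\alpha$ admissible for $F$ and $p$.}
\end{equation}

\smallskip\noindent{\em Step 2: all members of $F$ are ergodic.}
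Otherwise let $\La$ be the largest member which is not, and let $\La'$ be the next one. By Lemma~\ref{lem:jackson}~ii) and~\eqref{eq:nondeg}, $v^{\La'}_i>0$ for some $i\in\La'\sm\La$. Choose $q$ with $qu_i>w\cdot u$ and put $\theta=w-q\e_i$. By Lemma~\ref{lem:jackson}~i), $\theta\cdot v^\Ga<0$ for all $\Ga\supset\La'$. So $\alpha=\gamma-\eps\theta$ belongs to $O_{\La'}$ for small $\eps$.

Let $b=\gamma-\eps w$ and $\Delta\in F\cup\{\emptyset\}$. The vector $\alpha_\Delta+b_{I\sm\Delta}$ equals $b$ if $\Delta\subset\La$, and it equals $\alpha$ if $\Delta\supset\La'$. Hence $\alpha$ belongs to $D_F$ and is admissible. But $\alpha\cdot u>\gamma\cdot u$, which contradicts~\eqref{eq:step1}.

\smallskip\noindent{\em Step 3: regularity.}
By Step~2, $\gamma$ is admissible for $F$ and $p$. By~\eqref{eq:step1} and Lemma~\ref{lem:adm}, it is the unique maximizer of $\alpha\cdot u$ on $D_F(p)$. Let $\alpha_n$ maximize $\alpha\cdot u_n$ on $D_F(p_n)$. Since $\gamma$ is a limit of strict admissible points, $\liminf_n\alpha_n\cdot u_n\geq\gamma\cdot u$. By~\eqref{eq:usc}, $\alpha_n\to\gamma$. So $\alpha_n$ is admissible for large $n$, which is the first condition of regularity.

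For large $n$ and $i\in\La\in F$, the derivative $\partial_i\Phi_\La(\alpha_n)$ computed for $p_n$ has the sign of $-v^\La_i$, which is not zero. By Lemma~\ref{lem:jackson}~i), if it is negative for some $\La$, it is negative for all larger members of $F$. If the second condition of regularity failed for $i$, then~\eqref{eq:kkt} would give $u_{n,i}\leq0$. This is impossible, so $F$ satisfies both conditions. This contradiction proves the theorem. \qed

\appendix
\section{Examples: Proof of Proposition~\ref{prop:examples}}
Openness follows from~\eqref{eq:usc} and Lemma~\ref{lem:adm}~i).

\subsection*{Case i)}
Let $1+\psi_i$ be the Laplace transform of the jumps of $p_i$ far from $0$, and put $\ell_\La(\alpha)=r(1+d^{-1}\sum_{i\in\La}\psi_i(\alpha_i))$. The kernel $P^\La(z,z+w)e^{\alpha_\La\cdot w}/\ell_\La(\alpha)$ is stochastic. Under this kernel, the coordinates outside $\La$ form an irreducible chain with a product invariant probability, so $\tau_\La$ is almost surely finite. Moreover $\Phi_\La(\alpha)$ is the expectation of $\ell_\La(\alpha)^{\tau_\La}$. Thus $\Phi_\La(\alpha)-1$ has the sign of $\ell_\La(\alpha)-1$. Any $b$ with $\psi_i(b_i)<0$ for all $i$ satisfies~\eqref{eq:adm}.

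\subsection*{Case ii)}
By Kolmogorov's criterion on unit squares, the ratio $p(z,z+\e_i)/p(z,z-\e_i)$ takes the same value $e^{-2a_i}$ at all $z$ with $z_i\geq1$. By the assumption on the drift, $a_i\neq0$. Hence $\nu_\La(w)e^{a\cdot w}$ is even in each coordinate, and $\Phi_\La(a)<\Phi_\La(0)\leq1$ for $\La\neq\emptyset$.

Let $\emptyset\neq\La\subsetneq\Ga$. We claim that $\Phi_\La(\alpha)<\infty$ implies $\Phi_\Ga(\theta)\leq1$ for $\theta=\alpha_\La+a_{I\sm\La}$. Otherwise the excursions of $S^\Ga$ of length at most some $n_0$, weighted by $e^{\theta\cdot w}$, have total mass greater than $1$. Their displacements in the coordinates $\Ga\sm\La$ form a symmetric measure with finite support. By the Cauchy--Schwarz inequality, its $2n$-th convolution power has mass greater than $1$ at $0$ for large $n$. Start the corresponding paths at a point $y\in\Z_+^{\Ga\sm\La}$ with large coordinates. They are then paths of $S^\La$ avoiding $\Z^\La$. Their concatenations make the series in~\eqref{eq:concat} diverge for $y'=y$, so $\Phi_\La(\alpha)=\infty$. This proves the claim.

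For $\alpha\in D_\La$, apply the claim to $a_\La+(1+\eps)(\alpha-a_\La)$ with $\eps>0$ small. Since $\Phi_\Ga(a)<1$, convexity gives~\eqref{eq:adm} with $b=a$.

\subsection*{Case iii)}
Let $\phi_I$ be the Laplace transform of the interior jumps and $M$ their mean. Put $\chi_i(t)=\cosh t-1+\delta M_i\sinh t$. At the points with support $\La\neq I$, take the jump distribution with Laplace transform
\[
\phi_\La(\theta)=(1-\eps)\Bigl(1+\frac1d\sum_{i\in\La}\chi_i(\theta_i)\Bigr)+\frac\eps d\sum_{i\in I}e^{\theta_i}.
\]
If $\sum_{i\in I}\chi_i(\theta_i)<0$ and $\delta>0$ is small, then $\|\theta\|=O(\delta)$ and $\delta M\cdot\theta<-\|\theta\|^2/4$, so $\phi_I(\theta)<1$. Fix such a $\delta$, and fix $b$ with $\chi_i(b_i)<0$ for all $i$.

Let $\La\subsetneq\Ga$. For $\eps=0$ we have $\phi_\Ga(\alpha+b_{I\sm\La})<1$ on the compact set $\{\alpha\in\R^\La:\sum_{i\in\La}\chi_i(\alpha_i)\leq0\}$. Excursions of length one show that $\sum_{i\in\La}\chi_i(\alpha_i)\leq d\eps/(1-\eps)$ on $D_\La$. So for small $\eps>0$ the strict inequalities hold on $D_\La$. They mean that $\|P^{\La\cup\{i\}}\|_\theta<1$ for $i\notin\La$ and $\theta=\alpha+b_{I\sm\La}$. Lemma~\ref{lem:norms}~i) now gives~\eqref{eq:adm}. \qed

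\end{document}
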